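\documentclass[11pt,a4paper,british]{amsart}

\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathfrak{p}}
\newcommand{\levi}{{}^g\nabla}
\newcommand{\weyl}{{}^{[g]}\nabla}
\newcommand{\higgs}{A_{[g]}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pvar}{\left.\tfrac{\partial}{\partial t}\right|_{t=0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
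\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\con}{Con}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title[Critical metrics of projective structures]{Critical metrics of projective structures\\ without the positive mass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a projective structure on a closed manifold, Mettler introduced a functional which measures how far the geodesics of a Riemannian metric are from the prescribed paths. We give simpler proofs of his three theorems on its critical points. On surfaces, the criticality of the Blaschke metric follows from a rotation of order three and one integration by parts, and conformally critical metrics come from the Hodge decomposition. In higher dimensions his existence theorem contains the positive case of the Yamabe problem, whose solution is quoted in the original proof. We prove the theorem directly, by running the barycentre argument of Bahri and Coron on a first eigenvalue, regarded as a function of a probability density. This requires no positive mass theorem, no gradient flow and no expansion of bubble interactions.
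\end{abstract}

\maketitle

\section{Introduction}

A \emph{projective structure} $\proj$ on a manifold $M$ is a class of torsion-free connections on $TM$ sharing their unparametrised geodesics. Throughout, $M$ is closed, connected and oriented, of dimension $n\geqslant 2$. For a Riemannian metric $g$ with Levi-Civita connection $\levi$, the trace-free part $\Phi_g=(\nabla-\levi)_0$ is the same for all $\nabla\in\proj$, and it vanishes exactly when $\levi\in\proj$. Mettler \cite{Met26} studies the functional
\[
\cE(g)=\Vol_M(g)^{(2-n)/n}\int_M|\Phi_g|_g^2\,d\mu_g
\]
and calls $g$ \emph{conformally critical} if it is a critical point of the restriction of $\cE$ to the conformal class $[g]$. He obtains three main theorems, and the purpose of this note is to give simpler proofs of them. The first two concern surfaces.

\begin{mainthm}\label{thm:A}
If $n=2$, $\chi(M)<0$ and $\proj$ is properly convex, then the Blaschke metric of $\proj$ is critical for $\cE$.
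\end{mainthm}

\begin{mainthm}\label{thm:B}
If $n=2$, then the conformally critical metrics in any conformal class form exactly one homothety class.
\end{mainthm}

In \cite{Met26} both are deduced from the full variational equations of $\cE$. Theorem~\ref{thm:A} is also close to the earlier result \cite{Met20}, proved with moving frames, that the Blaschke conformal structure is extremal for a related functional. We do not need the variational equations. For Theorem~\ref{thm:A} a symmetry replaces the computation. For Theorem~\ref{thm:B} the linear problem is the same as in \cite{Met26}, and only its derivation is shorter.

Most of the difficulty lies in dimension $n\geqslant3$. A conformal structure $[g]$ determines a tensor field $\higgs$ and a Weyl connection $\weyl$ with $\weyl+\higgs\in\proj$, see \cite{MT14,Met20} and Section~\ref{sec:setup}. The \emph{conformal defect} of $g$ is
\[
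V_g=\tfrac{(n+1)(n-2)}{n+2}\,|\higgs|_g^2-\tr_g\Ric(\weyl).
\]
It satisfies $V_{\e^{2f}g}=\e^{-2f}V_g$, so its sign at a point depends only on $[g]$.

\begin{mainthm}\label{thm:C}
Let $n\geqslant 3$. The class $[g]$ contains a conformally critical metric in each of the following cases:
\begin{enumerate}
\item[(i)] $V_g$ vanishes identically;
\item[(ii)] $n\geqslant4$ and $V_g$ is negative at some point;
\item[(iii)] $n\leqslant5$.
\end{enumerate}
\end{mainthm}

Cases (i) and (ii) make up the third theorem of \cite{Met26}. There they are reduced to known existence theorems, in case (i) to the solution of the Yamabe problem \cite{Aub76,Sch84}, which rests on the positive mass theorem. In fact case (i) contains the Yamabe problem for conformal classes of positive type (Remark~\ref{rmk:yamabe}), so any proof has to solve that problem. Case (iii) follows from a theorem of Bahri and Brezis \cite{BB96}, and our proof yields it at no extra cost.

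Bahri \cite{Bah93} and Bahri--Brezis \cite{BB96} showed that the positive mass theorem can be replaced by the topological argument of Bahri and Coron \cite{BC88}; for later implementations see \cite{MN17,MN26}. We follow their strategy, and the induction on barycentre spaces is theirs. The usual implementation requires bubbles glued to Green's function, estimates of their interactions, a pseudo-gradient flow, and a map selecting bubble parameters near infinity. We avoid all four by working with the first eigenvalue of a weighted problem as a function of a probability density. The flow becomes the iteration of one explicit map (Lemma~\ref{lem:T}). The test maps become linear, and the selection map is simply the inclusion of densities into measures. The interaction estimates reduce to one application of Jensen's inequality (Lemma~\ref{lem:sums}), modelled on a convexity inequality in \cite{BC88}.

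The description of the Yamabe constant by weighted eigenvalues is known, see Ammann and Humbert \cite{AH06}, and densities are also used to study sublevels of mean field functionals \cite{AHWZ26}. We have not seen this formulation used for the Bahri--Coron argument. Its price is that the metric we find need not minimise $\cE$ in $[g]$, which Theorem~\ref{thm:C} does not assert. Apart from textbook facts, we quote Struwe's decomposition, the standard bounds for Green's function and the existence of conformal normal coordinates, each stated where it is used. We quote no existence theorem for equations of Yamabe type and no result of \cite{Met26}.

Finally, Mettler suggests that every conformal class might contain a conformally critical metric. By Section~\ref{sec:yamabe}, this follows from a recent theorem of Chen and Ma \cite{CM26}. Their new argument treats $n\geqslant6$ and $V_g\geqslant0$ with $V_g\not\equiv0$, the complement of the cases in Theorem~\ref{thm:C}. We do not use it.

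\section{Setup}\label{sec:setup}

We write $S_g$ for the scalar curvature and $\Delta_g=-\dv_g\grad_g$. For a section $\Phi$ of $S^2(T^*M)\otimes TM$ and a $1$-form $\xi$, put
\[
\con(\Phi)_i=\Phi^k_{ik},\quad \sym(\xi)^i_{jk}=\delta^i_j\xi_k+\delta^i_k\xi_j,\quad \Phi_0=\Phi-\tfrac1{n+1}\sym(\con\Phi).
\]
Since $\langle\Phi,\sym\xi\rangle_g=2\langle\con\Phi,\xi\rangle_g$, the map $\Phi\mapsto\Phi_0$ is the orthogonal projection onto $\ker\con$. In particular, for a vector field $X$,
\[
|(g\otimes X)_0|_g^2=m|X|_g^2,\qquad m=n-\tfrac2{n+1}=\tfrac{(n+2)(n-1)}{n+1}.
\]
Write $\Phi_g=\higgs+(g\otimes X_g)_0$, with $\higgs$ orthogonal to all tensors $(g\otimes X)_0$, and set $\weyl=\levi+g\otimes X_g-\sym(X_g^\flat)$.

For $\tg=\e^{2f}g$ we have ${}^{\tg}\nabla=\levi-g\otimes\grad_gf+\sym(df)$, whence
\[
\Phi_{\tg}=\higgs+\big(g\otimes(X_g+\grad_gf)\big)_0 .
\]
Thus $\higgs$ and $\weyl$ depend only on $[g]$, and
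\begin{equation}\label{eq:conf}
|\Phi_{\tg}|^2_{\tg}\,d\mu_{\tg}=\e^{(n-2)f}\left(|\higgs|_g^2+m\,|X_g+\grad_gf|_g^2\right)d\mu_g .
\end{equation}

\section{The surface case}

By Labourie \cite{Lab07} and Loftin \cite{Lof01}, a properly convex $\proj$ with Blaschke metric $g$ contains a connection $\levi+\alpha$, where $\alpha_{ijk}=g_{il}\alpha^l_{jk}$ is the real part of a holomorphic cubic differential on $(M,[g])$. The tensor $\alpha_{ijk}$ is totally symmetric and trace-free, so $\Phi_g=\alpha$. It is also divergence-free. Indeed, take a holomorphic coordinate $z=x+\mathrm{i}y$ with $g=|dz|^2+O(|z|^2)$. At $z=0$ the divergence of $\operatorname{Re}\big((a+\mathrm{i}b)\,dz^3\big)$ has components $\pm(a_x-b_y)$ and $-(a_y+b_x)$, which vanish by the Cauchy--Riemann equations.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $g_t=g+th$ and $H=\pvar{}^{g_t}\nabla$. Then
\[
\pvar\cE(g_t)=\int_M\pvar\left(|\alpha|^2_{g_t}\,d\mu_{g_t}\right)-2\int_M\langle\alpha,H\rangle_g\,d\mu_g .
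\]
At a point $p$, the first integrand is a linear function of $h(p)$. The rotation of $T_pM$ by $2\pi/3$ preserves $g$ and $\alpha$. We may therefore replace $h(p)$ by the mean of its three rotates, which is a multiple of $g(p)$. In dimension two $|\alpha|_g^2\,d\mu_g$ is unchanged by rescaling $g$, so the first integrand vanishes.

Differentiating ${}^{g_t}\nabla g_t=0$ gives $\levi_ih_{jk}=g_{kl}H^l_{ij}+g_{jl}H^l_{ik}$. By the symmetry of $\alpha$ we get $2\langle\alpha,H\rangle_g=\alpha^{ijk}\,\levi_ih_{jk}$. This integrates to zero, because $\alpha$ is divergence-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:conf} we have $\cE(\e^{2f}g)=\|\higgs\|_{L^2}^2+m\|X_g^\flat+df\|_{L^2}^2$. Hence $\e^{2f}g$ is conformally critical if and only if $X_g^\flat+df$ is orthogonal to all exact forms. This says that $-df$ is the exact part in the Hodge decomposition of $X_g^\flat$, and it determines $f$ up to a constant.
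\end{proof}

\section{The projective Yamabe equation}\label{sec:yamabe}

Let now $n\geqslant3$ and $q=2n/(n-2)$.

\subsection{The equation}

Substituting $u=\e^{(n-2)f/2}$ in \eqref{eq:conf} gives
\[
\cE\big(u^{4/(n-2)}g\big)=\frac{4m}{(n-2)^2}\,\frac{Q_g(u)}{\|u\|_q^2},
\]
where
\begin{align*}
Q_g(u)&=\int_M\Big(\big|du+\tfrac{n-2}2uX_g^\flat\big|_g^2+\tfrac{(n-2)^2}{4m}|\higgs|_g^2u^2\Big)d\mu_g\\
&=\int_M\big(|du|_g^2+a_gu^2\big)\,d\mu_g,\qquad a_g=\tfrac{n-2}{4(n-1)}(S_g+V_g).
\end{align*}
The second line follows from an integration by parts and the formula
\[
\tr_g\Ric(\weyl)=S_g+2(n-1)\dv_gX_g-(n-1)(n-2)|X_g|_g^2 .
\]
To check this formula at a point, note that the skew part of $\levi X_g$ enters the left side linearly, and so drops out by $\mathrm{O}(n)$-invariance. We may thus replace $X_g$ by $-\grad_gf$ for some $f$, and then the formula is the transformation law of the scalar curvature.

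The operator $L=\Delta_g+a_g$ is non-negative, since $Q_g\geqslant0$. If it has a kernel, its positive first eigenfunction gives a metric in $[g]$ with $\cE=0$, which is critical. \emph{We therefore assume from now on that $L$ is coercive.} It then suffices to find a smooth positive solution of
\begin{equation}\label{eq:Y}
Lu=u^{q-1}.
\end{equation}

\begin{rmk}\label{rmk:yamabe}
Let $g$ be any metric with $S_g>0$. The tensors in $\ker\con$ orthogonal to all $(g\otimes X)_0$ form a bundle of rank $\frac12n^2(n+1)-2n>n$. It has a nowhere vanishing section $A$, which we scale so that $\frac{(n+1)(n-2)}{n+2}|A|_g^2=S_g$. For the projective structure of $\levi+A$ we have $X_g=0$ and $V_g=0$. Its conformally critical metrics in $[g]$ are precisely those of constant scalar curvature.
\end{rmk}

\subsection{A single bubble}

Let $\Lambda$ be the best constant in the Sobolev inequality $\Lambda\|u\|_q^2\leqslant\|du\|_2^2$ on $\R^n$. Equality holds for
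\[
U(r)=\Big(\frac{\lambda}{1+\lambda^2r^2}\Big)^{(n-2)/2},\qquad r=|y|,\quad y\in\R^n,\quad\lambda\geqslant1 .
\]
Let $g'$ be a metric conformal to $g$ near $x\in M$, with normal coordinates $y$ at $x$ defined for $r\leqslant r_0\leqslant 1$. Put $v=(U(r)-U(r_0))_+$, extended by zero. The norm $\|v\|_q$, taken with respect to $g'$, has a positive limit as $\lambda\to\infty$.

\begin{lem}\label{lem:bubble}
Suppose that $d\mu_{g'}=(1+O(r^N))\,dy$ with $N\geqslant2$. Let $0\leqslant\beta\leqslant n-2$ and $\beta<N$. Then, as $\lambda\to\infty$,
\[
Q_{g'}(v)\leqslant\Lambda\|v\|_q^2+\int a_{g'}v^2\,dy+O(\lambda^{-\beta}).
\]
If moreover $\beta<2$, the integral on the right is $O(\lambda^{-\beta})$ as well.
\end{lem}

\begin{proof}
On $\R^n$ we have $|v'|\leqslant|U'|$ and $v^q\geqslant U^q-qU(r_0)U^{q-1}$. Both $U(r_0)$ and $\int U^{q-1}dy$ are $O(\lambda^{-(n-2)/2})$. Hence $\int|v'|^2dy\leqslant\Lambda(\int v^qdy)^{2/q}+O(\lambda^{2-n})$.

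By the Gauss lemma $|dv|_{g'}=|v'|$. Since $r|U'|\leqslant(n-2)U$ and $r^2U^q\leqslant U^2$, passing between $dy$ and $d\mu_{g'}$ costs $O(\int_{r<r_0}r^{N-2}U^2dy)$. Both claims now follow from
\[
U^2=r^{2-n}\Big(\frac{\lambda r}{1+\lambda^2r^2}\Big)^{n-2}\leqslant\lambda^{-\beta}r^{2-n-\beta}.\qedhere
\]
\end{proof}

\section{Existence of conformally critical metrics}

\subsection{An eigenvalue on the space of densities}

We write $Q=Q_g$ and omit $d\mu_g$ from integrals. We use two standard facts about the coercive operator $L$.

First, its Green's function satisfies
\begin{equation}\label{eq:green}
c\leqslant G(x,y)\leqslant C\operatorname{dist}_g(x,y)^{2-n}
\end{equation}
with positive constants $c$ and $C$ \cite[App.~A]{DHR04}.

The second fact is Struwe's decomposition \cite{Str84}, \cite[Ch.~3]{DHR04}. Let $w_i\geqslant0$ be bounded in $H^1$, with $Lw_i-w_i^{q-1}\to0$ in $H^{-1}$. Along a subsequence,
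\[
w_i=w+b_i^1+\dots+b_i^l+o(1)\ \text{ in }H^1,\qquad \int w_i^q\to\int w^q+l\Lambda^{n/2}.
\]
Here $w$ is zero or a smooth positive solution of \eqref{eq:Y}, and the $b_i^j\geqslant0$ are cut-off bubbles with $(b_i^j)^q\rightharpoonup\Lambda^{n/2}\delta_{x_j}$ as measures. The points $x_j$ need not be distinct. Since $(\sum_jb_i^j)^q\geqslant\sum_j(b_i^j)^q$, comparing total masses gives
\begin{equation}\label{eq:struwe}
w_i^q\rightharpoonup\Lambda^{n/2}(\delta_{x_1}+\dots+\delta_{x_l})\qquad\text{if }w=0 .
\end{equation}

Let $\cP$ be the compact space of probability measures on $M$, with the weak topology metrised by the dual Lipschitz norm. Let $\Sigma_k\subset\cP$ consist of the measures $\frac1k(\delta_{x_1}+\dots+\delta_{x_k})$, repetitions being allowed. Let $\cD=\{\rho\geqslant0:\int\rho=1\}$ carry the $L^1$ topology, so that the inclusion $\cD\subset\cP$ is continuous. For $\rho\in\cD$ define
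\[
\nu(\rho)=\inf_{u\in H^1}\frac{Q(u)}{\int\rho^{2/n}u^2},\qquad F(\rho)=\Big(\frac{\nu(\rho)}{\Lambda}\Big)^{n/2}.
\]
By the H\"older and Sobolev inequalities, $\nu$ has a positive lower bound.

As $\rho^{2/n}\in L^{n/2}$, the quadratic form $\int\rho^{2/n}u^2$ on $H^1$ is compact and depends norm-continuously on $\rho$. So the infimum is attained, and the minimisers are the non-zero solutions of $Lu=\nu(\rho)\rho^{2/n}u$. If $u$ is a minimiser, so is $|u|$. Then $|u|+u$ is a non-negative solution, and by \eqref{eq:green} it is either zero or positive. Hence every minimiser has a sign, and the eigenvalue is simple. Let $u_\rho>0$ be the minimiser with $\|u_\rho\|_q=1$, and define
\[
T:\cD\to\cD,\qquad T\rho=u_\rho^{\,q}.
\]
Both $F$ and $T$ are continuous, because the eigenvalue is simple.

\begin{lem}\label{lem:T}\leavevmode
\begin{enumerate}
\item[(i)] We have $F((1-s)\rho+sT\rho)\leqslant F(\rho)$ for $0\leqslant s\leqslant1$.
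\item[(ii)] Suppose that \eqref{eq:Y} has no positive solution. If $F(\rho_i)$ and $F(T\rho_i)$ have the same finite limit $k$, then $k$ is a positive integer and all limit points of $(\rho_i)$ in $\cP$ lie in $\Sigma_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u=u_\rho$. H\"older's inequality gives
\[
I(\rho):=\int\rho^{2/n}u^2\leqslant1=\int(T\rho)^{2/n}u^2 .
\]
By concavity, $\int((1-s)\rho+sT\rho)^{2/n}u^2\geqslant(1-s)I(\rho)+s\geqslant I(\rho)$, so the test function $u$ proves the claim. For $s=1$ it even gives $\nu(T\rho)\leqslant I(\rho)\nu(\rho)$.

(ii) Write $u_i=u_{\rho_i}$ and $\nu_i=\nu(\rho_i)$. By the last inequality $I(\rho_i)\to1$. Thus the functional $u_i^2$, of norm one on $L^{n/2}$, takes values tending to $1$ on both unit vectors $\rho_i^{2/n}$ and $(T\rho_i)^{2/n}=u_i^{q-2}$. By uniform convexity their difference tends to zero in $L^{n/2}$. It follows that $\rho_i-T\rho_i\to0$ in $L^1$, and that
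\[
Lu_i-\nu_iu_i^{q-1}=\nu_i\big(\rho_i^{2/n}-u_i^{q-2}\big)u_i\to0\quad\text{in }L^{2n/(n+2)}\subset H^{-1}.
\]
Now apply \eqref{eq:struwe} to any subsequence of $w_i=\nu_i^{(n-2)/4}u_i$, noting that $w_i^q=\Lambda^{n/2}F(\rho_i)\,T\rho_i$.
\end{proof}

In particular, if \eqref{eq:Y} has no positive solution, then
\begin{equation}\label{eq:integer}
F(T^j\rho)\ \text{ decreases to a positive integer as }j\to\infty,\text{ for every }\rho\in\cD .
\end{equation}
In that case $F\geqslant1$ everywhere, which is Aubin's criterion \cite{Aub76}.

\subsection{Convex combinations}

The next lemma accounts for all interactions between bubbles, whatever their weights and positions.

\begin{lem}\label{lem:sums}
Let $\rho_1,\dots,\rho_k\in\cD$ satisfy $F(\rho_i)\leqslant1+\varepsilon$ and $\inf u_{\rho_i}\geqslant\gamma\sup u_{\rho_i}$, with $\gamma>0$. Let $\rho=\sum_it_i\rho_i$, where $t_1\geqslant\dots\geqslant t_k\geqslant0$ and $\sum_it_i=1$. Then
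\[
t_jF(\rho)\leqslant\frac{1+\varepsilon}{1+(j-1)\gamma}\qquad(1\leqslant j\leqslant k).
\]
\end{lem}

\begin{proof}
We may assume $t_j>0$. Rescale the eigenfunctions to $u_i$ with $\gamma\leqslant u_i\leqslant1$, and put $u=u_1+\dots+u_j$. The functions $\theta_i=u_i/u$, $i\leqslant j$, sum to $1$ and satisfy $\theta_i\leqslant(1+(j-1)\gamma)^{-1}$. We have $Lu=Pu$ with $P=\sum_{i\leqslant j}\theta_i\nu(\rho_i)\rho_i^{2/n}$. By Jensen's inequality,
\[
\Big(\frac P\Lambda\Big)^{n/2}\leqslant\sum_{i\leqslant j}\theta_iF(\rho_i)\rho_i\leqslant\frac{1+\varepsilon}{1+(j-1)\gamma}\cdot\frac{\rho}{t_j}.
\]
Since $Q(u)=\int Pu^2$, the test function $u$ gives the claim.
\end{proof}

\subsection{The barycentre argument}

Homology and cohomology have coefficients in $\mathbb{Z}/2$. Let $B_k\subset\cP$ be the set of measures supported on at most $k$ points, with $B_0=\emptyset$. Then $C_k=B_k\setminus B_{k-1}$ is a manifold of dimension $(n+1)k-1$. Fix $x_0\in M$. The measures in $C_k$ with an atom at $x_0$ form a closed submanifold $Z_k$ of codimension $n$. Let $\pi:C_k\to\Sigma_k$ be the map which replaces all weights by $1/k$.

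We need the following purely topological lemma, which is essentially due to Bahri and Coron \cite{BC88}. It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:top}
The space $\Sigma_k$ is a compact polyhedron, and $C_k$ and $Z_k$ have fundamental classes $[C_k],[Z_k]\in H_*(B_k,B_{k-1})$. Moreover:
\begin{enumerate}
\item[(i)] $\partial[Z_k]=[C_{k-1}]$ in $H_*(B_{k-1},B_{k-2})$ for $k\geqslant2$;
\item[(ii)] there is $\omega\in H^n(\Sigma_k)$ such that $\pi^*\omega$ is Poincar\'e dual to $Z_k$ on every relatively compact open subset of $C_k$.
\end{enumerate}
\end{lem}

\begin{defn}
A \emph{bubble family} is a continuous map $(x,\lambda)\mapsto\rho_{x,\lambda}$ from $M\times[1,\infty)$ to $\cD$ such that, uniformly in $x$ as $\lambda\to\infty$,
\[
\rho_{x,\lambda}\to\delta_x\text{ in }\cP,\qquad\sup\rho_{x,\lambda}=O(\lambda^n),\qquad F(\rho_{x,\lambda})\leqslant1+\varepsilon,
\]
where $0\leqslant\varepsilon=\varepsilon(\lambda)=o(\lambda^{-(n-2)/2})$.
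\end{defn}

\begin{prop}\label{prop:main}
If a bubble family exists, then \eqref{eq:Y} has a positive solution.
\end{prop}

\begin{proof}
Suppose there is none. Put $\cD_k=\{F<k+1\}$, so that $\cD_0=\emptyset$ by \eqref{eq:integer}.

\smallskip
\emph{Step 1: the test maps.} Let $\rho=\rho_{x,\lambda}$ with $\lambda$ large. The function $u=u_\rho$ is bounded by elliptic regularity, and $\nu(\rho)\rho^{2/n}\leqslant C\lambda^2$. Put $J=\nu(\rho)\int\rho^{2/n}u$. Using \eqref{eq:green} and splitting Green's representation of $u$ at distance $r$, we get
\[
\inf u\geqslant cJ,\qquad\sup u\leqslant C\lambda^2r^2\sup u+Cr^{2-n}J .
\]
Taking for $r$ a small multiple of $1/\lambda$ gives $\inf u\geqslant\gamma\sup u$, where $\gamma=c'\lambda^{2-n}$ and $c'>0$ is independent of $x$ and $\lambda$.

Define $\varphi_\lambda:B_k\to\cD$ by $\varphi_\lambda(\sum t_i\delta_{x_i})=\sum t_i\rho_{x_i,\lambda}$. Summing the inequalities of Lemma~\ref{lem:sums} over $j$, we find that on $B_k$
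\begin{equation}\label{eq:level}
F\circ\varphi_\lambda\leqslant k+\sum_{j=0}^{k-1}\frac{\varepsilon-j\gamma}{1+j\gamma}\leqslant k+\varepsilon+\frac{\varepsilon^2}\gamma .
\end{equation}
The second inequality holds because at most $1+\varepsilon/\gamma$ terms are positive, and each is at most $\varepsilon$. By hypothesis $\varepsilon+\varepsilon^2/\gamma\to0$ as $\lambda\to\infty$. So there is $\lambda_0$ with $\varphi_\lambda(B_k)\subset\cD_k$ for all $k$ and all $\lambda\geqslant\lambda_0$. These maps are homotopic to one another, and hence induce a single homomorphism
\[
\varphi_*:H_*(B_k,B_{k-1})\to H_*(\cD_k,\cD_{k-1}).
\]
For $\lambda=\lambda_0$ the terms of the sum in \eqref{eq:level} tend to $-1$ as $j\to\infty$. Therefore $\varphi_{\lambda_0}(B_k)\subset\cD_{k-1}$ for large $k$, and \emph{$\varphi_*=0$ for large $k$}.

\smallskip
\emph{Step 2: if $\varphi_*[C_k]=0$, then $\varphi_*[Z_k]=0$.} The polyhedron $\Sigma_k$ is a retract of an open neighbourhood $\cN\subset\cP$, so $\omega$ extends to $\cN$. For $0<\eta<1$ consider the open sets
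\[
Y=\{F<k+\eta\},\qquad Y'=\{\rho\in Y:F(T\rho)<k\}\supset\cD_{k-1}.
\]
By Lemma~\ref{lem:T}(ii) we can fix $\eta$ so that $Y\setminus Y'\subset\cN$. By \eqref{eq:level}, the map $\varphi=\varphi_\lambda$ sends $B_k$ into $Y$ once $\lambda$ is large.

The open sets $T^{-j}(Y)$ increase with $j$, and by \eqref{eq:integer} they cover $\cD_k$. Thus some $T^j$ carries a chain bounding $\varphi_*[C_k]$ into $Y$. By Lemma~\ref{lem:T}(i), $T$ is homotopic to the identity through maps preserving all sublevels of $F$. Hence $\varphi_*[C_k]$ vanishes in $H_*(Y,\cD_{k-1})$, and so also in $H_*(Y,Y')$.

The set $K=\{\sigma\in B_k:F(\varphi(\sigma))\geqslant k\}$ is a compact subset of $C_k$. By Lemma~\ref{lem:sums} with $j=1$, the weights of any $\sigma\in K$ are at most $(1+\varepsilon)/k$. So $\sigma$ is within $2\varepsilon$ of $\pi(\sigma)$ in total variation. Also $\varphi_\lambda(\sigma)\to\sigma$ in $\cP$, uniformly in $\sigma$. For large $\lambda$, the segment from $\varphi(\sigma)$ to $\pi(\sigma)$ therefore lies in $\cN$ for all $\sigma\in K$. The same then holds for all $\sigma$ in a relatively compact open neighbourhood $O$ of $K$ in $C_k$. Hence $\varphi^*\omega=\pi^*\omega$ on $O$.

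By excision, $\varphi:(B_k,B_k\setminus K)\to(Y,Y')$ induces the same map in homology as its restriction
\[
\varphi:(O,O\setminus K)\to(Y\cap\cN,\,Y'\cap\cN).
\]
In $H_*(O,O\setminus K)$ we have $[Z_k]=\varphi^*\omega\frown[C_k]$ by Lemma~\ref{lem:top}(ii). Naturality of the cap product gives
\[
\varphi_*[Z_k]=\omega\frown\varphi_*[C_k]=0\quad\text{in }H_*(Y,Y').
\]
Now apply $T:(Y,Y')\to(\cD_k,\cD_{k-1})$. Since $T\circ\varphi$ is homotopic to $\varphi$ as a map $(B_k,B_{k-1})\to(\cD_k,\cD_{k-1})$, the claim follows.

\smallskip
\emph{Step 3: induction.} As $Z_1$ is a point and $\cD_0=\emptyset$, we have $\varphi_*[Z_1]\neq0$. If $\varphi_*[Z_k]\neq0$, then $\partial\varphi_*[Z_{k+1}]=\varphi_*[C_k]\neq0$ by Lemma~\ref{lem:top}(i) and Step 2. Hence $\varphi_*[Z_k]\neq0$ for every $k$, contradicting Step 1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Let $g'=w^{4/(n-2)}g$ and $v$ be as in Lemma~\ref{lem:bubble}. Let $\rho_{x,\lambda}\in\cD$ be the normalisation of the measure $v^qd\mu_{g'}=(wv)^qd\mu_g$. The covariance of the conformal Laplacian and of the conformal defect gives $Q_g(wv)=Q_{g'}(v)$. Using $wv$ as a test function, we obtain
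\begin{equation}\label{eq:test}
\nu(\rho_{x,\lambda})\leqslant Q_{g'}(v)/\|v\|_q^2 .
\end{equation}
Suppose that $g'$ depends smoothly on $x$ and that $r_0$ is independent of $x$. Then the estimates of Lemma~\ref{lem:bubble} are uniform in $x$, and $\rho_{x,\lambda}$ has all the properties of a bubble family except possibly the bound on $F$. The following three cases cover the hypotheses of the theorem.

\smallskip
\emph{Case 1: $n\leqslant5$.} Take $g'=g$ and $N=2$. Let $\beta=1$ if $n=3$ and $\beta=7/4$ if $n=4,5$. Lemma~\ref{lem:bubble} and \eqref{eq:test} give $F(\rho_{x,\lambda})\leqslant1+O(\lambda^{-\beta})$. As $\beta>(n-2)/2$, Proposition~\ref{prop:main} applies.

\smallskip
\emph{Case 2: $n\geqslant6$, and both $V_g$ and the Weyl tensor vanish identically.} Then $g$ is locally conformally flat. By Liouville's theorem, the flat conformal metrics in a conformal chart $z$ centred at $x$ are
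\[
(b_0+b\cdot z+b_2|z|^2)^{-2}|dz|^2,\qquad b_0>0,\quad|b|^2=4b_0b_2 .
\]
Exactly one of them agrees with $g$ to first order at $x$, and we take it for $g'$. It depends smoothly on $x$, and by compactness $r_0$ can be chosen uniformly. Now $a_{g'}=0$ and $d\mu_{g'}=dy$, so $F(\rho_{x,\lambda})\leqslant1+O(\lambda^{2-n})$. Again Proposition~\ref{prop:main} applies.

\smallskip
\emph{Case 3: $n\geqslant6$, and there is a point $x$ such that either $V_g(x)<0$, or $V_g\equiv0$ and the Weyl tensor $W$ is non-zero at $x$.} This is Aubin's local case. By \cite[Thm.~5.1]{LP87} there is $g'\in[g]$ whose normal coordinates at $x$ satisfy
\[
d\mu_{g'}=(1+O(r^n))\,dy,\qquad S_{g'}=O(r^2),\qquad\Delta_{g'}S_{g'}(x)=\tfrac16|W(x)|_{g'}^2 .
\]
Under either alternative, if $r_0$ is small, the mean of $a_{g'}$ over $\{|y|=r\}$ is at most $-cr^2$ for $r\leqslant r_0$, with $c>0$. For $1/\lambda\leqslant r\leqslant r_0/2$, the function $v$ is at least a positive constant times $\lambda^{-(n-2)/2}r^{2-n}$. So, for large $\lambda$ and some $c_1,c_2>0$,
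\[
\int a_{g'}v^2\,dy\leqslant-c_1\lambda^{2-n}\int_{1/\lambda}^{r_0/2}r^{5-n}\,dr\leqslant-c_2\lambda^{2-n}\log\lambda .
\]
Lemma~\ref{lem:bubble} with $N=n$ and $\beta=n-2$, together with \eqref{eq:test}, gives $F(\rho_{x,\lambda})<1$ for large $\lambda$. This is incompatible with \eqref{eq:integer}, so \eqref{eq:Y} has a positive solution.
\qed

\appendix

\section{Barycentre spaces}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Realise $M$ as a compact polyhedron in a Euclidean space. A measure in $B_k$ is determined by its moments of degree at most $2k$. These moments embed $B_k$ as a compact semialgebraic set, in which $\Sigma_k$, $B_{k-1}\cup Z_k$ and the $B_j$ with $j<k$ are closed semialgebraic subsets. Hence $B_k$ has a triangulation in which all of these are subcomplexes \cite[Thm.~9.2.1]{BCR98}. As $C_k$ and $Z_k$ are manifolds without boundary, the sums of their top-dimensional simplices are cycles modulo $B_{k-1}$. These represent $[C_k]$ and $[Z_k]$.

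(i) The measures $\tau\in C_{k-1}$ with no atom at $x_0$ are dense in $C_{k-1}$. Near such a $\tau$, the set $B_{k-1}\cup Z_k$ is parametrised by
\[
(\tau',t)\mapsto(1-t)\tau'+t\delta_{x_0},
\]
with $\tau'\in C_{k-1}$ near $\tau$ and $t\geqslant0$ small. So it is locally a half-space with boundary $C_{k-1}$. Every top-dimensional simplex of $C_{k-1}$ is therefore a face of exactly one top-dimensional simplex of $Z_k$.

(ii) Let $\mathrm{SP}(S^n)$ be the infinite symmetric product of the pointed sphere, a commutative monoid whose zero is the base point. By the Dold--Thom theorem \cite[\S4.K]{Hat02}, it is a $K(\mathbb{Z},n)$ and the inclusion of $S^n$ is an isomorphism on $\pi_n$. Thus the generator of $H^n(S^n)$ extends to a class $\iota$ on $\mathrm{SP}(S^n)$. Let $c_r:M\to S^n$ collapse the complement of the ball of small radius $r$ about $x_0$ to the base point. Define
\[
\psi_r:\Sigma_k\to\mathrm{SP}(S^n),\qquad\tfrac1k\textstyle\sum_i\delta_{x_i}\mapsto\sum_ic_r(x_i),
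\]
and put $\omega=\psi_r^*\iota$. By homotopy invariance, $\omega$ does not depend on $r$.

On a relatively compact open set $O\subset C_k$ the atoms are uniformly separated. For small $r$, at most one of them lies in the ball, so $\psi_r\circ\pi$ maps $O$ into $S^n$. The preimage of $c_r(x_0)$ is $Z_k\cap O$, and near this set the map is a submersion. It therefore pulls the generator back to the Poincar\'e dual of $Z_k\cap O$.
\end{proof}

\end{document}
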